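\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Geom}{Geom}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}

\begin{document}

\title{Random sampling of plane partitions: an elementary analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of a theorem of Bodini, Fusy and Pivoteau:
their uniform sampler for plane partitions takes expected time $O(n^{4/3})$ to
reach the size $n$ exactly, and $O(n(\ln n)^3)$ to reach it approximately. The
proof needs no Mellin transform, no asymptotic enumeration, and no central or
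local limit theorem. Their place is taken by Chebyshev's inequality and the ratio
of two consecutive binomial coefficients. Both running times follow from a single
bound, which is uniform in the tolerance on the size.
\end{abstract}

\maketitle

\section*{Introduction}

A plane partition is a finite pile of unit cubes pushed into the corner of a room,
and its size is the number of cubes. MacMahon~\cite{Mc} found that the generating
function of these objects is $\prod_{h\geq 1}(1-x^h)^{-h}$. His formula is
explained by bijections with unconstrained arrays of integers, such as those of
Hillman and Grassl~\cite{HG} and of Pak~\cite{Pak}. Bodini, Fusy and
Pivoteau~\cite{BFP} turned Pak's bijection into a random generator. They draw
arrays with a Boltzmann sampler~\cite{DFLS,FFP} until the size is acceptable, and
then apply the bijection. Their main theorem states that the expected running time
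is $O(n^{4/3})$ if the size has to be $n$, and $O(n(\ln n)^3)$ if a fixed relative
error is tolerated.

The hard point is that one attempt hits the size $n$ with probability at least of
order $n^{-2/3}$. In~\cite{BFP} this is derived from Wright's asymptotic formula
for the number of plane partitions~\cite{Wr}, which rests on the saddle-point
method, and from a precise estimate of MacMahon's product. Mellin transforms supply
that estimate, as well as the cost of an attempt and the moments of the size.
Another route is through the local limit theorems for weighted partitions of
Granovsky, Stark and Erlihson~\cite{GS,GSE}; see also DeSalvo and Menz~\cite{DM}.
These use Fourier inversion and require control of a characteristic function on
the whole circle. On the algorithmic side, Arratia and DeSalvo~\cite{AD} showed how
to multiply the success probability by a factor of order $n^{1/3}$. To turn this
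gain into a running time, one still needs the original probability.

We bound it directly, by looking at what the sampler does. In its first round, the
sampler draws about $n^{2/3}$ independent geometric variables with a common
parameter, and each is added to the size with coefficient one. Given everything
else, their sum is negative binomial. Near its mean, consecutive probabilities of
this law have ratio $1+O(n^{-2/3})$, so the law is flat, up to a constant factor,
on any central window of length $O(n^{2/3})$. By Chebyshev's inequality the size
typically misses its target by only $O(n^{2/3})$, and this one sum can absorb the
error. All that we need from analysis is the comparison of a sum with an integral.
The argument does not identify the asymptotic constant in the success probability,
but the theorem does not depend on it.

The general idea of getting local estimates from an explicit summand is that of
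McDonald's extraction of a Bernoulli part, where it is combined with a central
limit theorem; see~\cite{DMc,GW}. The first round of the multiset sampler is also
singled out by Panagiotou and Ramzews~\cite{PR}, who use the saddle-point method
and assume a radius of convergence less than $1$, which excludes plane partitions.
The sampler studied here is that of~\cite{BFP}, and our bound for the cost of Pak's
bijection is a shortened form of the first-moment argument given there. The
separate results of~\cite{BFP} on boxed and skew plane partitions are not
revisited.

\medskip
\noindent{\bf Outline of the paper.}
Sections~\ref{sec:def} to~\ref{sec:boltz} fix the notation and describe the two
components of the generator. Section~\ref{sec:samplers} assembles them and states
Theorem~\ref{theo:main}. Its proof occupies Sections~\ref{sec:moments}
to~\ref{sec:end}; beyond textbook probability, it takes for granted only that Pak's
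map is a size-preserving bijection. Section~\ref{sec:linear} records a linear-time
variant that follows from the same estimates.

\section{Definitions}\label{sec:def}

All arrays are indexed by the \emph{cells} $(i,j)\in\mathbb{N}^2$, where
$\mathbb{N}=\{0,1,2,\ldots\}$. Their entries lie in $\mathbb{N}$, and only finitely
many are non-zero. A \emph{plane partition} is an array that is non-increasing in
each index, and its size is the sum of its entries. We write $\cP$ for the class of
plane partitions.

The \emph{hook-length} of a cell is $h(i,j):=i+j+1$, so that exactly $h$ cells have
hook-length $h$. A \emph{diagram} is an arbitrary array $D$, with size
\[
|D|:=\sum_{i,j}h(i,j)\,D_{i,j}.
\]
Diagrams may be viewed as multisets of cells, and their class is denoted by $\cM$.
We let $L(D)$ be the largest hook-length of a cell where $D$ is non-zero, with
$L(0)=0$.

\section{Pak's bijection}\label{sec:pak}

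We use Pak's map in the algorithmic form chosen in~\cite{BFP}.

\medskip
\begin{algorithm}[H]\small
\caption{From a diagram $D$ to a plane partition}\label{algo:pak}
Let $Q=[0..\ell-1]\times[0..w-1]$ be the smallest such rectangle outside which
$D$ vanishes\;
\For{$(i,j)\in Q$, in decreasing lexicographic order}{
$D_{i,j}\leftarrow D_{i,j}+\max(D_{i+1,j},D_{i,j+1})$\;
\For{$(a,b)\in Q$ with $a-i=b-j\geq 1$}{
$D_{a,b}\leftarrow\max(D_{a+1,b},D_{a,b+1})+\min(D_{a-1,b},D_{a,b-1})-D_{a,b}$\;
}}
\Return{$D$}\;
\end{algorithm}

\begin{proposition}[Pak~\cite{Pak}]\label{prop:pak}
Algorithm~\ref{algo:pak} computes a size-preserving bijection from $\cM$ to $\cP$.
\end{proposition}

Since $\ell,w\leq L(D)$, the algorithm performs $O(1+L(D)^3)$ operations.

\section{Boltzmann sampling}\label{sec:boltz}

Let $\Pois(\lambda)$ be the Poisson law of mean $\lambda$, and let $\Geom(q)$ be
the law that gives mass $(1-q)q^s$ to $s\in\mathbb{N}$. Put
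$A(z):=\sum_{h\geq1}hz^h=z/(1-z)^2$. For $0<x<1$, the multiset sampler
of~\cite{FFP} takes the following form for diagrams~\cite{BFP}. All draws are
independent, and we call the $k$th pass through the outer loop \emph{round $k$}.

\medskip
\begin{algorithm}[H]\small
\caption{$\Gamma M(x)$}\label{algo:M}
$D\leftarrow 0$\;
\For{$k\geq 1$}{
$R_k\leftarrow\Pois\big(A(x^k)/k\big)$\;
do $R_k$ times:\quad $i\leftarrow\Geom(x^k)$,\quad $j\leftarrow\Geom(x^k)$,\quad
$D_{i,j}\leftarrow D_{i,j}+k$\;
}
\Return{$D$}\;
\end{algorithm}

\begin{lemma}[Law of the output]\label{lem:law}
Let $Z_{i,j,k}$ be the number of times that round $k$ draws the cell $(i,j)$. These
variables are independent, with laws $\Pois(x^{kh(i,j)}/k)$. The entries $D_{i,j}$
are independent, with laws $\Geom(x^{h(i,j)})$. In particular, each diagram $D$ has
probability proportional to $x^{|D|}$.
\end{lemma}

\begin{proof}
A draw in round $k$ gives $(i,j)$ with probability $(1-x^k)^2x^{k(i+j)}$, so the
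first claim is the splitting property of the Poisson law. With $q=x^{h(i,j)}$, the
entry $D_{i,j}=\sum_k kZ_{i,j,k}$ then has probability generating function
\[
\exp\Big(\sum_{k\geq1}\frac{q^k(z^k-1)}{k}\Big)=\frac{1-q}{1-qz}.\qedhere
\]
\end{proof}

\noindent{\bf Complexity model.}
We keep the model and the implementation of~\cite{BFP}. Operations on real numbers
have unit cost, and so have the values of generating functions, which come from an
oracle. A geometric draw costs $O(1)$. Any other integer variable is drawn by
sequential search, at cost $O(1+v)$ when the outcome is $v$.

To make the outer loop finite, one first draws the index $K$ of the last non-empty
round ($K=0$ if there is none), using
$\PP(K\leq k)=\exp(-\sum_{j>k}A(x^j)/j)$. One then runs rounds $1$ to $K$, with
$R_K$ conditioned to be positive. This leaves the joint law of the draws unchanged.
The diagram is held as a list of triples $(i,j,k)$, together with its size, until
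an array is needed. As $K\leq\sum_k kR_k$, one call to $\Gamma M(x)$ costs
\begin{equation}\label{eq:cost}
O\Big(1+K+\sum_{k\geq1}R_k\Big)=O\Big(1+\sum_{k\geq1}kR_k\Big).
\end{equation}

\section{Samplers for plane partitions}\label{sec:samplers}

For a target size $n$, the parameter chosen in~\cite{BFP} is
\[
\xi_n:=1-\big(2\zeta(3)/n\big)^{1/3},\qquad\text{where }\zeta(3)=\sum_{k\geq1}k^{-3}.
\]
It lies in $(0,1)$ exactly when $n\geq3$. Given a tolerance $\varepsilon\in[0,1)$,
the procedure $\textsc{SamplePartitions}[n,\varepsilon]$ calls $\Gamma M(\xi_n)$
until it obtains a diagram of size in $[n(1-\varepsilon),n(1+\varepsilon)]$, and
applies Algorithm~\ref{algo:pak} to that diagram. The case $\varepsilon=0$ is the
exact-size sampler.

\begin{theorem}[Running time of the targeted samplers]\label{theo:main}
Let $n\geq3$ and $\varepsilon\in[0,1)$. Then
$\textsc{SamplePartitions}[n,\varepsilon]$ returns a plane partition of size in
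$[n(1-\varepsilon),n(1+\varepsilon)]$, and plane partitions of equal size are
equally likely. Its expected running time is
\[
O\Big(n(\ln n)^3+\frac{n^{4/3}}{1+\varepsilon n}\Big),
\]
with an absolute implied constant. In particular:
\begin{itemize}
\item[(i)] for $\varepsilon=0$, the expected running time is $O(n^{4/3})$;
\item[(ii)] for $\varepsilon>0$, it is $O(n(\ln n)^3)$ as soon as
$n\geq\varepsilon^{-3/2}$, with a constant that does not depend on $\varepsilon$.
\end{itemize}
\end{theorem}

Statements (i) and (ii) give the main theorem of~\cite{BFP} (Theorem~9 in the arXiv
version).

\section{Analysis of the complexity}\label{sec:comp}

Throughout this section,
\[
x=\xi_n=1-\delta=e^{-t},\qquad\text{so that}\qquad
n=2\zeta(3)\,\delta^{-3}\quad\text{and}\quad t=\delta+O(\delta^2).
\]
We let $D$ be the output of one call to $\Gamma M(x)$, and put $N:=|D|$ and
$L:=L(D)$. All constants are absolute. We may assume that $n$ is large. Indeed, for
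each fixed $n\geq3$ the expected running time is bounded uniformly in
$\varepsilon$, because $\PP(N=n)>0$ and every accepted diagram has size less
than~$2n$.

\subsection{Cost and size of one attempt}\label{sec:moments}

For $p\in\{1,2,3,4\}$, let $F_p(u):=\sum_{h\geq1}h^pe^{-uh}$. Uniformly in $u>0$,
\begin{equation}\label{eq:F}
F_p(u)=O(u^{-p-1}),\qquad F_2(u)=2u^{-3}+O(u^{-2}).
\end{equation}
The first bound follows from $h^pe^{-uh/2}=O(u^{-p})$ and
$\sum_{h\geq1}e^{-uh/2}\leq 2/u$. For the second, the sum differs from
$\int_0^\infty s^2e^{-us}\,\mathrm{d}s=2u^{-3}$ by at most the total variation of
the integrand, which is $8e^{-2}u^{-2}$.

\begin{lemma}\label{lem:moments}
One call to $\Gamma M(x)$ has expected cost $O(\delta^{-2})$. The mean and variance
of the size satisfy $\EE(N)=n+O(\delta^{-2})$ and $\VV(N)=O(\delta^{-4})$.
\end{lemma}

\begin{proof}
We have $\EE(kR_k)=F_1(kt)=O(k^{-2}t^{-2})$, so~\eqref{eq:cost} gives the first
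claim. Since $N=\sum_{i,j,k}k\,h(i,j)\,Z_{i,j,k}$, Lemma~\ref{lem:law}
and~\eqref{eq:F} give
\begin{align*}
\EE(N)&=\sum_{k\geq1}F_2(kt)=2\zeta(3)\,t^{-3}+O(t^{-2})=n+O(\delta^{-2}),\\
\VV(N)&=\sum_{k\geq1}kF_3(kt)=O(\delta^{-4}).\qedhere
\end{align*}
\end{proof}

\subsection{Probability of hitting a given size}\label{sec:hit}

\begin{lemma}\label{lem:hit}
There is a constant $c>0$ such that, for $n$ large, $\PP(N=m)\geq c\,\delta^2$ for
every integer $m$ with $|m-n|\leq\delta^{-2}$.
\end{lemma}

\begin{proof}
Let $R:=R_1$, let $S$ be the sum of the $2R$ coordinates drawn in round~$1$, and
let $Y:=N-S$. Thus $Y$ is $R$ plus the size produced by the later rounds. Given
$R=r\geq1$ and $Y=y$, the variable $S$ is therefore a sum of $2r$ independent
$\Geom(x)$ variables. It equals $s$ with probability
\[
b_r(s):=\binom{s+2r-1}{s}\,\delta^{2r}x^s .
\]

We first locate $R$ and $S$. The mean and the variance of $R$ both equal
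$A(x)=\delta^{-2}-\delta^{-1}$. The sum $G$ of two independent $\Geom(x)$ variables
has $\EE(G)=2x/\delta$ and $\EE(G^2)=(2x+4x^2)/\delta^2$. As $S$ is the sum of a
Poisson number of independent copies of $G$,
\[
\EE(S)=\EE(R)\,\EE(G)=2\delta^{-3}+O(\delta^{-2}),\qquad
\VV(S)=\EE(R)\,\EE(G^2)\leq6\delta^{-4}.
\]
By Chebyshev's inequality and Lemma~\ref{lem:moments}, there is a constant $C$ such
that, with probability at least $1/2$, we have simultaneously
\begin{equation}\label{eq:good}
|R-\delta^{-2}|\leq C\delta^{-1},\qquad
|S-2\delta^{-3}|\leq C\delta^{-2},\qquad
|N-m|\leq C\delta^{-2}.
\end{equation}
Consider the intervals
\[
J:=\{r\in\mathbb{Z}:|r-\delta^{-2}|\leq C\delta^{-1}\},\qquad
I:=\{s\in\mathbb{Z}:|s-2\delta^{-3}|\leq2C\delta^{-2}\},
\]
which consist of positive integers when $n$ is large. Under~\eqref{eq:good} we have
$R\in J$ and $S\in I$. The value that $S$ would have to take for the size to be
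$m$, namely $m-Y=S+(m-N)$, lies in $I$ as well.

Next, $b_r$ is nearly constant on $I$. Uniformly for $r\in J$ and $s\in I$,
\[
\frac{b_r(s)}{b_r(s-1)}=x\Big(1+\frac{2r-1}{s}\Big)
=(1-\delta)\big(1+\delta+O(\delta^2)\big)=1+O(\delta^2).
\]
Since $|I|=O(\delta^{-2})$, a product of at most $|I|$ such ratios or their
inverses is bounded by a constant $B$. Hence $b_r(s)\leq B\,b_r(s')$ for all
$r\in J$ and $s,s'\in I$.

Finally, summing over the pairs $(r,y)$ with $r\in J$ and $m-y\in I$, we obtain
\begin{align*}
\frac12&\leq\sum_{r,y}\PP(R=r,\,Y=y)\sum_{s\in I}b_r(s)\\
&\leq B\,|I|\sum_{r,y}\PP(R=r,\,Y=y)\,b_r(m-y)\ \leq\ B\,|I|\,\PP(N=m).
\end{align*}
The lemma follows, because $|I|=O(\delta^{-2})$.
\end{proof}

\subsection{Complexity of the targeted samplers}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $E$ be the event $|N-n|\leq\varepsilon n$. The accepted diagram has the law of
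$D$ given $E$, so the claims about the output follow from Lemma~\ref{lem:law} and
Proposition~\ref{prop:pak}.

\smallskip
\emph{The rejection loop.}
Put $d:=\min(\varepsilon n,\delta^{-2})$. There are
$2\lfloor d\rfloor+1\geq(1+d)/2$ integers within distance $d$ of $n$, so
Lemma~\ref{lem:hit} gives $\PP(E)\geq c\,\delta^2(1+d)/2$. By Wald's identity, the
expected cost of the loop is that of one call divided by $\PP(E)$. By
Lemma~\ref{lem:moments}, this is
\[
O\Big(\frac{\delta^{-4}}{1+d}\Big)
=O\Big(n^{2/3}+\frac{n^{4/3}}{1+\varepsilon n}\Big).
\]

\smallskip
\emph{The bijection.}
Reading the accepted list costs no more than producing it. Apart from that, setting
up the array and running Algorithm~\ref{algo:pak} cost $O(1+L^3)$. By
Lemma~\ref{lem:law}, each of the $h$ cells of hook-length $h$ has a non-zero entry
with probability $x^h$, so $\PP(L=h)\leq hx^h$. Put $v:=4t^{-1}\ln n$, so that
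$x^h\leq n^{-2}x^{h/2}$ for $h>v$. Using $\PP(E)\geq\PP(N=n)\geq c\,\delta^2$
and~\eqref{eq:F}, we get
\begin{equation}\label{eq:L}
\EE(L^3\mid E)\leq v^3+\frac{1}{\PP(E)}\sum_{h>v}h^4x^h
\leq v^3+\frac{F_4(t/2)}{c\,\delta^2n^2}
=O\big(n(\ln n)^3\big)+O(n^{1/3}).
\end{equation}
Adding the two costs proves the theorem.
\end{proof}

\subsection{A linear-time variant}\label{sec:linear}

This last subsection is not needed for Theorem~\ref{theo:main}. It combines the
estimates above with two known tools: the ``deterministic second half'' of Arratia
and DeSalvo~\cite[Section~3.3]{AD}, and the Hillman--Grassl
correspondence~\cite{HG}.

Taken for rectangular shapes and rotated by a half-turn, that correspondence is
another size-preserving bijection from $\cM$ to $\cP$. It starts from the zero
array and scans the cells of $D$ in a fixed order. For each unit of $D_{i,j}$, it
adds $1$ along a path of $h(i,j)$ cells in $[0..i]\times[0..j]$, each step of the
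path being found in constant time. Its cost is therefore $O(1+L(D)^2+|D|)$.

\begin{proposition}
In the same model, a uniformly random plane partition of size $n$ can be drawn in
expected time $O(n)$.
\end{proposition}

\begin{proof}
Draw $D$ with $\Gamma M(x)$ and put $g:=n-|D|+D_{0,0}$. If $g\geq0$, then with
probability $x^g$ replace $D_{0,0}$ by $g$ and accept. In all other cases, start
again. The entry $D_{0,0}$ is independent of the others and takes the value $s$
with probability $\delta x^s$. So one attempt returns a given diagram of size $n$
with $\delta^{-1}$ times its probability under $\Gamma M(x)$. The accepted diagram
is thus uniform, and by Lemma~\ref{lem:hit} an attempt succeeds with probability at
least $c\,\delta$. By Lemma~\ref{lem:moments}, the loop has expected cost
$O(\delta^{-3})=O(n)$.

Now apply the Hillman--Grassl correspondence. Its expected cost is $O(n)$, since
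$\EE(L^2\mid N=n)\leq\EE(L^3\mid N=n)^{2/3}=o(n)$ by~\eqref{eq:L}.
\end{proof}

\end{document}
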